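\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\bbP{{\mathbb P}}
\def\bbE{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\fkm{{\mathfrak m}}

\title[Polynomials with fixed splitting type and discriminant]{Density of polynomials over local fields with fixed splitting type and wild discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We refine the density of polynomials over a local field with a given splitting type by the discriminants of the extensions they generate, and by the discriminants and resultants of their factors, allowing wild ramification. In characteristic $p$ the resulting generating function is rational, uniformly in the size $q$ of the residue field, and is invariant under inverting all variables. In characteristic zero the same holds when no ramification index is divisible by $p^2$, and for all splitting types if the wild part of the different is read modulo $p$. There the functional equation also changes the sign of the absolute ramification index. Some restriction is necessary: we give a splitting type and discriminants whose $2$-adic density is not a rational function of $q$.
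\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a nonarchimedean local field whose residue field has size $q$ and characteristic $p$. A random polynomial $P$ over its ring of integers generates an \'etale algebra $L=\prod L_i$. The residue degrees $f_i$ and ramification indices $e_i$ of the $L_i$ form the splitting type $\sigma=(f_1^{e_1}\cdots f_m^{e_m})$. Bhargava, Cremona, Fisher and Gajovi\'c \cite[Conjecture 1.2]{BCFG} conjectured that the density of each type is a rational function of $q$, invariant under $q\mapsto 1/q$. Yin \cite[Theorem 3.1]{Yin} proved the rationality for tame types. His recursion also computes the distribution of the valuation of the discriminant $\Delta_P$ within a tame type, and he conjectured a two-variable functional equation for it \cite[Conjecture 9.1]{Yin}.

Rationality and symmetry of the splitting densities are now known at wild primes too (see \S\ref{sec:prev}). But a wild splitting type, unlike a tame one, does not determine the discriminant of $L$. In this paper we compute the joint distribution of the splitting type, the discriminants of the $L_i$, and the discriminants and resultants of the factors of $P$.

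The answer depends on $p$ and on the valuation $e$ of $p$ in $K$. For example, let $p=2$ and $\sigma=(1^2)$, and write $v(\disc L)=1+\sw(L)$. The integral of $t^{v(\Delta_P)-\sw(L)}u^{\sw(L)}$ over the primitive quadratics of this type is
\begin{equation}\label{eq:example}
\frac{q}{q^2+q+1}\cdot\frac{(q^2-1)t}{q^2-t^2}\cdot\Big(H+(1-H)\Big(\frac{u^2}{q}\Big)^{e}\Big),\qquad H=\frac{(q-1)u}{q-u^2}.
\end{equation}
In characteristic $2$ the term containing $e$ is absent, and the expression is invariant under inverting $q,t,u$. In characteristic zero this symmetry fails, even for $u=t$. It is restored if we also replace $e$ by $-e$.

We prove that this is the general pattern (Theorem \ref{thm:main}). The theorem is complete in characteristic $p$. There it gives the Igusa zeta function of the discriminant in every degree, and its exact abscissa of convergence (Corollary \ref{cor:igusa}). In characteristic zero it is complete when $p^2\nmid e_i$ for all $i$, and otherwise it describes the wild part of the different modulo $p$. One would like to remove this last restriction, but the unrestricted statement is false (Theorem \ref{thm:counter}).

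\subsection{Overview of proof}
We regard $P$ as a curve on the projective line over the ring of integers. Near a closed point this surface has coordinates $(z,y)$, with $z$ a uniformizer of $K$. We sort the branches of the curve by their slope $v(y)/v(z)=b/a$ and blow up until different slopes are separated. This produces new points with coordinates of the same kind. The measure, the indices and the resultants change by explicit monomials.

The wild part of the different is the valuation of the logarithmic derivative $\dlog z$ along the branch. Modulo $p$, the blow-up turns $\dlog z$ into a unit multiple of $\dlog z'$ if $p\nmid a$, and of $dy'$ if $p\mid a$. The form $dy$ behaves in the same way, with $b$ in place of $a$. So two states are enough, together with a counter that records how far we are from the valuation of $p$.

Each state gives an ordered product over all slopes, with period $1$ or $p$. One period of this product reads the same forwards and backwards. Inverting the variables inverts each factor, and hence inverts the whole period. This gives the functional equation.

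\subsection{Previous work}\label{sec:prev}
\subsubsection*{Splitting densities}
Del Corso and Dvornicich \cite{DD} proved tame rationality before \cite{Yin}. The tame functional equation is due to G, Wei and Yin \cite{GWY}. The current version of that paper reports a companion proof, with a Lean formalization, of rationality and symmetry for wild types \cite{Comp}. We know the companion only from this description and do not use it. The specialization $t=u=1$ of Theorem \ref{thm:main} recovers that result, and we claim no novelty for it.

\subsubsection*{Discriminants}
For Eisenstein polynomials, the distribution of the discriminant underlies the formulas of Krasner \cite{Kra} and Serre \cite{Ser}. Caruso \cite{Car} expresses the density of each individual \'etale algebra as an integral. Functional equations for Igusa zeta functions go back to Denef and Meuser \cite{DM}. They assume a resolution with good reduction, which we do not. Glazer and Hendel \cite{GH} give general lower bounds for integrability thresholds in characteristic $p$.

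\subsubsection*{Methods}
Our slope decomposition is a geometric form of the higher Newton polygons of MacLane and Montes. Gorsky \cite{Gor} used blow-up recursions and the power structure of \cite{GLM} for motivic integrals of complex plane arcs. Following the different along a tree of valuations is in the spirit of \cite{CTT}. Proving a symmetry by showing that the inverted series satisfies the same recursion is an idea from \cite{BCFG}.

\section{Notation and Conventions}

The field $K$ may have any characteristic. It has ring of integers $\cO$, uniformizer $\pi$, normalized valuation $v$ and residue field $k$ of size $q$. We put $e=v(p)$, so that $e=\infty$ in characteristic $p$.

Let $L/K$ be a finite separable field extension, with normalized valuation $v_L$, ramification index $\epsilon$, residue degree $f$ and different $\mathfrak D$. Put
\[
\sw(L)=v_L(\mathfrak D)-\epsilon+1,\qquad \sw^\flat(L)=\min(\sw(L),v_L(p)).
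\]
Thus $v(\disc L)=f(\epsilon-1+\sw(L))$. If $Y^\epsilon+\sum c_jY^j$ is an Eisenstein polynomial for $L$ over its maximal unramified subextension, then differentiating gives
\begin{equation}\label{eq:ore}
\sw(L)=\min\Big(v_L(\epsilon),\ \min_{0<j<\epsilon}\big(v_L(jc_j)+j-\epsilon\big)\Big).
\end{equation}
In particular, $\sw^\flat(L)=\sw(L)$ if $K$ has characteristic $p$ or if $p^2\nmid\epsilon$.

A random polynomial of degree $n$ is a Haar-random element of $\cO^{n+1}$, divided by its content. Fix $\sigma=(f_1^{e_1}\cdots f_m^{e_m})$ of degree $n=\sum e_if_i$. A \emph{labelling} of a separable polynomial $P$ of type $\sigma$ is a factorization $P=P_1\cdots P_m$, up to units, into primitive irreducible polynomials such that $L_i=K[x]/(P_i)$ has invariants $(e_i,f_i)$. The number of labellings depends only on $\sigma$, and we call it $\perm(\sigma)$.

\section{Main Results}

Take variables $t=(t_{ij})_{i\le j}$ and $u=(u_i)$. Give a labelling the weight
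\[
\prod_{i<j}t_{ij}^{\,2v(\Res(P_i,P_j))}\ \prod_i t_{ii}^{\,v(\Delta_{P_i})-f_i\sw(L_i)}\,u_i^{\,f_i\sw^\flat(L_i)}.
\]
The weight of $P$ is the average over its labellings, and is $0$ if $P$ is not of type $\sigma$. Let $\rho(\sigma,K;t,u)$ be the expected weight of a random polynomial. Define $\alpha(\sigma,K;t,u)$ in the same way for a random monic polynomial, and $\beta(\sigma,K;t,u)$ for a random monic polynomial conditioned to reduce to $x^n$. When $\sw^\flat=\sw$ and all variables equal $t$, the weight is $t^{v(\Delta_P)}$.

\begin{theorem}\label{thm:main}
Fix a prime $p$ and any splitting type $\sigma$. There are computable rational functions $\rho_e,\alpha_e,\beta_e\in\bbQ(q,t,u)$, indexed by $e\in\bbZ\cup\{\infty\}$, with the following properties.
\begin{enumerate}
\item For every $K$ of residue characteristic $p$ and all $t_{ij},u_i\in(0,1]$, we have $\rho(\sigma,K;t,u)=\rho_{v(p)}(q,t,u)$.
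\item As a function of $e\in\bbZ$, $\rho_e$ is a finite sum of terms $c\,e^jM^e$, where $c\in\bbQ(q,t,u)$, $j\geq0$, and $M$ is a Laurent monomial in $q,t,u$.
\item The function $\rho_0$ involves neither $p$ nor $u$, and $\rho(\sigma,K;t,1)=\rho_0(q,t)$ for every $K$.
\item Parts (1)--(3) also hold for $\alpha$ and $\beta$. With the convention $-\infty=\infty$,
\[
\rho_{-e}(q^{-1},t^{-1},u^{-1})=\rho_e(q,t,u),\qquad \alpha_{-e}(q^{-1},t^{-1},u^{-1})=\beta_e(q,t,u).
\]
\end{enumerate}
\end{theorem}

By (2), the functions with $e\geq1$ determine those with $e\le0$, so (4) is a statement about the actual densities.

\begin{cor}\label{cor:density}
Fix $p$, $\sigma$, $e\in\bbZ_{\geq1}\cup\{\infty\}$, and integers $0\le\omega_i\le e\,e_i$. The density of polynomials having a labelling with $\sw(L_i)=\omega_i$ for all $i$ is a rational function of $q$. It is the same function for all $K$ of residue characteristic $p$ with $v(p)=e$. This also holds for the two monic densities.
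\end{cor}

In characteristic $p$, or when no $e_i$ is divisible by $p^2$, this covers all the discriminants that occur.

\begin{cor}\label{cor:igusa}
Let $K$ have characteristic $p$ and let $n\geq2$. The integral $Z_n(s)=\int|\Delta_P|^s\,dP$ over monic $P\in\cO[x]$ of degree $n$ is a rational function of $q$ and $q^{-s}$ that depends only on $n$ and $p$. For real $s$ it converges exactly when $s>-c$, where
\[
c=\begin{cases}1/2&\text{if }p=2,\\ 2/3&\text{if }p=3\text{ and }3\le n\le5,\\ 1/2+1/n&\text{otherwise.}\end{cases}
\]
\end{cor}

The bound on $\omega_i$ in Corollary \ref{cor:density} cannot be dropped.

\begin{theorem}\label{thm:counter}
Fix an integer $e\geq164$. For each $f\geq1$ choose a finite extension of $\bbQ_2$ with $v(2)=e$ and $q=2^f$. Consider the density of polynomials of type $(1^8\,1^{32})$ with $\sw(L_1)=9$ and $\sw(L_2)=160e$. No rational function of $q$ agrees with this density for all large $f$.
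\end{theorem}

In the rest of this section we turn Theorem \ref{thm:main} into a problem about curves on a regular surface.

Let $L$ be a local field of residue characteristic $p$, with uniformizer $\varpi$ and residue field $k_L$. Teichm\"uller representatives $[\cdot]$ identify $\cO_L/p$ with $k_L[[\varpi]]/(\varpi^{v_L(p)})$. The derivation $\theta=\varpi\,d/d\varpi$ acts on this ring. Define a homomorphism
\[
\dlog:L^\times\to\cO_L/p,\qquad \dlog(\varpi^j\eta)=j+\theta(\eta)/\eta\quad(\eta\in\cO_L^\times).
\]
It kills Teichm\"uller representatives, and $\theta g=g\dlog g$ for nonzero $g\in\cO_L$. A change of $\varpi$ multiplies $\theta$ and $\dlog$ by a unit. We extend $v_L$ to $\cO_L/p$ by $v_L(0)=v_L(p)$.

\begin{lemma}\label{lem:dlog}
If $L/K$ is finite and separable, then $\sw^\flat(L)=v_L(\dlog\pi)$.
\end{lemma}
\begin{proof}
Write $\pi=F(\varpi)$ with $F(Y)=\sum[a_j]Y^j$. By Weierstrass preparation, $F(Y)-\pi$ is a unit times the minimal polynomial of $\varpi$ over the maximal unramified subextension. So $F'(\varpi)$ generates the different, and $\sw(L)=v_L(\varpi F'(\varpi)/\pi)$. This element reduces to $\dlog\pi$ modulo $p$.
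\end{proof}

A \emph{disc} is a complete regular local ring $R$ of dimension two, with finite residue field of size $Q$ and characteristic $p$, together with generators $z,y$ of its maximal ideal. A \emph{divisor} is an ideal $D=(g)$ with $z\nmid g$. Its \emph{degree} $n(D)$ is the length of $R/(g,z)$. Let $\nu$ be the measure on divisors induced by the Haar measure on $R$ that gives $R^\times$ mass $1$. The divisors of degree $n$ have total mass $Q^{-n}$. We write $D\cdot D'$ for the length of $R/(D+D')$. For reduced $D$, we write $\delta(D)$ for the length over $R$ of the normalization of $R/D$ modulo $R/D$.

A \emph{branch} is a prime divisor $C$. The normalization of $R/C$ is the ring of integers of a local field $L$. Let $f$ be its residue degree over $R$ and put $\epsilon=v_L(z)$, so that $n(C)=\epsilon f$. A \emph{budget} is an $r\in\bbZ_{\geq0}\cup\{\infty\}$ with $p\in z^rR$, where $r=\infty$ means that $p=0$ in $R$. Our two states $\kappa=0,1$ attach to $C$ the numbers
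\[
\sw^0_r(C)=\min\big(v_L(\dlog z),\,r\epsilon\big),\qquad \sw^1_r(C)=\min\big(v_L(\theta y),\,r\epsilon\big).
\]
We use $\kappa=1$ only when $p\mid r$ or $r=\infty$.

Introduce formal variables $X_{i,\epsilon,f}$ for $1\le i\le m$ and $\epsilon,f\geq1$. The multidegree of $X_{i,\epsilon,f}$ is $\epsilon f$ times the $i$-th basis vector of $\bbZ^m$, and its degree is $\epsilon f$. Colour each branch of a reduced divisor $D$ by some $i\in\{1,\dots,m\}$, and let $D_i$ be the part of colour $i$. The colouring has weight
\[
\prod_{i<j}t_{ij}^{\,2D_i\cdot D_j}\ \prod_i\Big(t_{ii}^{\,2\delta(D_i)}\prod_{C\text{ of colour }i}t_{ii}^{\,f(\epsilon-1)}\,u_i^{\,f\sw^\kappa_r(C)}X_{i,\epsilon,f}\Big).
\]
The weight is $0$ if $D$ is not reduced or if an exponent is infinite. For $t_{ij},u_i\in(0,1]$, put
\[
B^\kappa_r(R)=\int Q^{n(D)/2}\sum_{\text{colourings}}(\text{weight})\ d\nu(D).
\]
This is a power series in the $X$'s with constant term $1$. Its coefficients in degree $n$ lie in $[0,m^n]$. Let $\psi_d$ be the substitution $t\mapsto t^d$, $u\mapsto u^d$, $X_{i,\epsilon,f}\mapsto X_{i,\epsilon,df}$.

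The next lemma is proved in Section \ref{sec:measure}.

\begin{lemma}\label{lem:uniform}
Let $S=\prod_\xi R_\xi$ be a finite product of discs, let $z=(z_\xi)$, and let $g\in S$ have components of finite degrees $n_\xi$. Let $A$ be a compact abelian group with a continuous homomorphism $A\to zS$. Suppose that, for each $N\geq1$, the preimage $A_N$ of $z^NS$ maps onto $z^NS/(z^{N+1},z^Ng)$. If $h\in A$ is Haar-random, then the components of the ideal $(g+h)$ are independent, and the component at $\xi$ has the law of $\nu$ conditioned on degree $n_\xi$.
\end{lemma}

For a closed point $\xi$ of $\bbP^1_k$, let $R_\xi$ be the completed local ring of $\bbP^1_\cO$ at $\xi$, with $z=\pi$ and any choice of $y$. Write $[\sigma]$ for $\perm(\sigma)^{-1}$ times the coefficient of $\prod_iX_{i,e_i,f_i}$.

\begin{prop}\label{prop:euler}
We have
\[
\rho(\sigma,K;t,u)=\frac{q^{n/2}}{1+q+\dots+q^n}\,[\sigma]\prod_{\xi\in\bbP^1_k}\psi_{\deg\xi}B^0_e(R_\xi),
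\]
\[
\alpha(\sigma,K;t,u)=q^{-n/2}[\sigma]\prod_{\xi\in\mathbb A^1_k}\psi_{\deg\xi}B^0_e(R_\xi),\qquad
\beta(\sigma,K;t,u)=q^{n/2}[\sigma]B^0_e(R_0).
\]
With budget $0$ in place of $e$, the right sides give the values at $u=1$.
\end{prop}
\begin{proof}
View $P$ as a binary form. Its reduction defines an effective divisor $\sum n_\xi\xi$ of degree $n$ on $\bbP^1_k$, uniformly distributed among the $1+q+\dots+q^n$ possibilities. Fix the reduction. Sections of $\cO(n)$ on $\bbP^1_k$ surject onto the sections over any divisor of degree $n$. So Lemma \ref{lem:uniform} applies, with $A$ the group of forms divisible by $\pi$. The local divisors $D_\xi$ of $P$ therefore have joint law $\prod_\xi q^{n_\xi\deg\xi}\nu_\xi=q^n\prod_\xi\nu_\xi$.

Almost surely $P$ is separable. Its irreducible factors $P_i$ correspond to the branches $C_i$ of the $D_\xi$, with $e_i=\epsilon$ and $f_i=f\deg\xi$. We have $v(\Delta_{P_i})=v(\disc L_i)+2\deg\xi\cdot\delta(C_i)$. Also $v(\Res(P_i,P_j))$ equals $\deg\xi\cdot(C_i\cdot C_j)$ if both branches lie at $\xi$, and is $0$ otherwise. Finally $\sw^0_e(C_i)=\sw^\flat(L_i)$ by Lemma \ref{lem:dlog}, while $\sw^0_0=0$. So the weights agree, and summing over reductions gives the formula for $\rho$. For $\alpha$ and $\beta$, take $A$ to be the polynomials of degree less than $n$ that are divisible by $\pi$.
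\end{proof}

\section{Generating Functions and Recurrence Relations}

Fix a disc $(R,z,y)$. Blow up its closed point, and then repeatedly blow up the corners of the total transform of $zy=0$. The exceptional curves $E_s$ are indexed by the positive rationals $s=b/a$, always written in lowest terms. Choose integers $a',b'$ with $ab'-a'b=1$, and define $z',w$ by
\begin{equation}\label{eq:toric}
z=z'^{\,a}w^{a'},\qquad y=z'^{\,b}w^{b'}.
\end{equation}
The complement $E_s^\circ$ of the two corners in $E_s$ is a copy of $\mathbb G_m$, with coordinate $w$ and local equation $z'=0$. At a closed point $\xi\in E_s^\circ$, the completed local ring $R_\xi$ is a disc with coordinates $z'$ and $y'=w-[w(\xi)]$. Its residue field has size $Q_\xi=Q^{\deg\xi}$.

We discard the null set of divisors having $(y)$ as a branch. Every other branch has a \emph{slope} $s=v_L(y)/v_L(z)$. Its strict transform is a branch $C'$ at one point $\xi\in E_s^\circ$, with the same field $L$, and
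\[
\epsilon(C)=a\,\epsilon(C'),\qquad f(C)=\deg\xi\cdot f(C').
\]
Write $D_\xi$ for the strict transform of $D$ at $\xi$. Let $N_i(s)$ be the degree of the part of $D_i$ of slope greater than $s$. Put $N=(N_i)$ and $|N|=\sum N_i$. The following lemma is also proved in Section \ref{sec:measure}. Its integrals are over $0<s<\infty$.

\begin{lemma}\label{lem:toric}
For reduced $D$ and $i\ne j$,
\begin{align*}
D_i\cdot D_j&=\int N_iN_j+\sum_\xi\deg\xi\,(D_{i,\xi}\cdot D_{j,\xi}),\\
2\delta(D_i)+n(D_i)&=\int N_i(N_i-1)+\sum_\xi\deg\xi\,\big(2\delta(D_{i,\xi})+n(D_{i,\xi})\big).
\end{align*}
The map $D\mapsto(D_\xi)_\xi$ sends the measure $Q^{n(D)/2}\nu$ to the measure
\[
Q^{-\frac12\int|N|(|N|+1)}\prod_\xi Q_\xi^{\,n(D_\xi)/2}\nu_\xi
\]
on finitely supported families of divisors.
\end{lemma}

Next we follow the two states. For an integer $c$, put $\chi(c)=1$ if $p\mid c$ and $\chi(c)=0$ otherwise.

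\begin{lemma}\label{lem:states}
Fix $\kappa$ and $\xi\in E_s^\circ$. After multiplying $z'$ by a unit of $R_\xi$, every branch $C$ whose strict transform passes through $\xi$ satisfies
\begin{align*}
\sw^0_r(C)&=\sw^{\chi(a)}_{ra}(C')&&\text{if }\kappa=0,\\
\sw^1_r(C)&=v_L(y)+\sw^{\chi(b)}_{ra-b}(C')&&\text{if }\kappa=1\text{ and }s<r,\\
\sw^1_r(C)&=r\,v_L(z)&&\text{if }\kappa=1\text{ and }s\geq r.
\end{align*}
\end{lemma}
\begin{proof}
Every number from $0$ to $ra$ is a budget for $R_\xi$. Let $\kappa=0$. If $p\nmid a$, Hensel's lemma lets us absorb a unit into $z'$ so that $z=[c]z'^{\,a}$. Then $\dlog z=a\dlog z'$. If $p\mid a$, then $p\nmid a'$, and \eqref{eq:toric} gives $\dlog z=a'\dlog w=a'w^{-1}\theta y'$ in $\cO_L/p$. This proves the first formula.

Let $\kappa=1$. Since $\theta y=y\dlog y$ and $r\,v_L(z)\le v_L(p)$,
\[
\sw^1_r(C)=\min\big(v_L(y)+v_L(\dlog y),\ r\,v_L(z)\big).
\]
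If $s\geq r$, this equals $r\,v_L(z)$. If $s<r$, it equals $v_L(y)+\min(v_L(\dlog y),(ra-b)v_L(z'))$. Now apply the first argument to $y$, with $b$ in place of $a$.
\end{proof}

Together the two lemmas give a recursion. For a multidegree $N$, put
\[
\varphi_\kappa(N)=q^{-|N|(|N|+1)/2}\prod_{i<j}t_{ij}^{\,2N_iN_j}\prod_it_{ii}^{\,N_i(N_i-1)}u_i^{\,\kappa N_i}.
\]
In formulas about $R$ we set $q=Q$. Let $\Phi_\kappa^s$ be the operator that multiplies the part of multidegree $N$ by $\varphi_\kappa(N)^s$. Let $V_a$ be the substitution $X_{i,\epsilon,f}\mapsto X_{i,a\epsilon,f}$. For each slope put
\[
G(s)=V_a\prod_{\xi\in E_s^\circ}\psi_{\deg\xi}B^{\kappa'}_{r'}(R_\xi),
\]
where $(\kappa',r')$ is $(\chi(a),ra)$, $(\chi(b),ra-b)$ or $(0,0)$ in the three cases of Lemma \ref{lem:states}. Modulo terms of degree greater than $n$, only slopes with $a\le n$ have $G(s)\ne1$. List these as $s_1<s_2<\cdots$. Then
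\begin{equation}\label{eq:product}
B^\kappa_r(R)=\Phi^{s_1}\,G(s_1)\,\Phi^{s_2-s_1}\,G(s_2)\,\Phi^{s_3-s_2}\cdots1 .
\end{equation}
Here each $G(s)$ acts by multiplication. The operator $\Phi$ is $\Phi_1$ on the interval $(0,r)$ if $\kappa=1$, and is $\Phi_0$ in all other cases. The right side is expanded by choosing one term from each $G(s)$, almost all equal to $1$.

To check \eqref{eq:product}, note that such a choice is multiplied by $\exp\int\log\varphi(N(s))\,ds$. Its powers of $Q$ and $t$ are those in Lemma \ref{lem:toric}, because the sum of the $f(C)$ in each colour is unchanged once the points $\xi$ are weighted by their degrees. Its power of $u_i$ is the one required by Lemma \ref{lem:states}, because
\[
\int_0^rN_i=\sum_{C\text{ of colour }i}f\cdot\min(v_L(y),r\,v_L(z)).
\]
All terms are nonnegative, so there is no difficulty with convergence.

\begin{prop}\label{prop:indep}
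The series $B^\kappa_r(R)$ depends on the disc only through $Q$.
\end{prop}
\begin{proof}
We induct on the degree $n$, for all $Q,t,u$ at once. Fix $Q,t,u$ and a monomial of degree $n$. Let $d_\kappa$ be the supremum of the difference between its coefficients in $B^\kappa_r(R)$ and $B^\kappa_r(R')$, over all $r$ and all pairs of discs with this $Q$ and budget $r$. This supremum is finite.

In \eqref{eq:product}, a coefficient of degree $n$ of some $B(R_\xi)$ occurs only when the whole divisor lies over one point $\xi$ with $a=\deg\xi=1$. By induction, all other terms are independent of the disc. For each integer $s\geq1$ there are $Q-1$ such points, and the factor in front is at most $Q^{-sn(n+1)/2}$. For $n\geq2$ we get
\[
\max(d_0,d_1)\le\frac{Q-1}{Q^3-1}\max(d_0,d_1),
\]
so $d_0=d_1=0$.

If $n=1$, then $z$ is a uniformizer of $L$, so $\sw^0_r=0$. The part of degree one of $B^0_r(R)$ is therefore $Q^{-1/2}\sum_iX_{i,1,1}$, and $d_0=0$. State $1$ passes to state $1$ only when $p\mid s$. Hence $d_1\le\frac{Q-1}{Q^p-1}d_1$, and $d_1=0$.
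\end{proof}

\subsection{A finite recurrence}
We may now regard the coefficients of $B^\kappa_r$ as functions of $(q,t,u)$. From here on $\psi_d$ also sends $q$ to $q^d$. Put $\Exp F=\exp\sum_{d\geq1}\psi_d(F)/d$, and let $\Log$ be its inverse. For a series $B$ with constant term $1$ and $\lambda\in\bbZ[q^{\pm1}]$, define
\[
B^{[\lambda]}=\Exp(\lambda\Log B).
\]
Then $B^{[\lambda+\lambda']}=B^{[\lambda]}B^{[\lambda']}$ and $(B^{[\lambda]})^{[\lambda']}=B^{[\lambda\lambda']}$. The part of degree $n$ of $B^{[\lambda]}$ is $\lambda$ times that of $B$, plus a polynomial over $\bbQ[q^{\pm1}]$ in the $\psi_d$ of the parts of lower degree.

Suppose a variety $Y$ has $\lambda(q^d)$ points over $\mathbb F_{q^d}$ for all $d$. Taking logarithms shows that $\prod_{\xi\in Y}\psi_{\deg\xi}B=B^{[\lambda]}$. So the factors in the first two cases of Lemma \ref{lem:states} are
\begin{equation}\label{eq:G}
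G^0_r(s)=V_a\big(B^{\chi(a)}_{ra}\big)^{[q-1]},\qquad G^1_r(s)=V_a\big(B^{\chi(b)}_{ra-b}\big)^{[q-1]}.
\end{equation}
Let $s_1<\dots<s_l$ be the rationals in the open interval $(0,p^\kappa)$ with denominator at most $n$. Modulo degree greater than $n$, define the operator
\[
M^\kappa_r=\Phi_\kappa^{s_1}\,G^\kappa_r(s_1)\,\Phi_\kappa^{s_2-s_1}\cdots G^\kappa_r(s_l)\,\Phi_\kappa^{p^\kappa-s_l}.
\]
If $l=0$, this means $\Phi_\kappa^{p^\kappa}$.

\begin{prop}\label{prop:rec}
The part of degree one of $B^0_r$ is $q^{-1/2}\sum_iX_{i,1,1}$, and
\begin{equation}\label{eq:rec}
B^0_r=M^0_r\big((B^0_r)^{[q]}\big),\qquad B^1_r=M^1_r\big((B^1_{r-p})^{[q]}\big),\qquad B^1_0=B^0_0 .
\end{equation}
The second equation holds for $r\in p\bbZ_{\geq1}\cup\{\infty\}$.
\end{prop}
\begin{proof}
The first assertion was shown above, and $B^1_0=B^0_0$ because $\sw^\kappa_0=0$. Cut \eqref{eq:product} at $s=p^\kappa$. We have $G^0_r(s+1)=G^0_r(s)$ and $G^1_r(s+p)=G^1_{r-p}(s)$, and the factors in the third case of Lemma \ref{lem:states} have period $1$. So the factors with $s>p^\kappa$ form the product for $B^0_r$ if $\kappa=0$, and for $B^1_{r-p}$ if $\kappa=1$. The factor at $s=p^\kappa$ is the $[q-1]$-th power of the same series.
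\end{proof}

\section{Proof of Main Result}

We now solve \eqref{eq:rec} formally, allowing negative $r$. The coefficients lie in the field generated over $\bbQ$ by all rational powers of indeterminates $q,t_{ij},u_i$.

\begin{prop}\label{prop:formal}
There is a unique family of series $B^0_r$ ($r\in\bbZ\cup\{\infty\}$) and $B^1_r$ ($r\in p\bbZ\cup\{\infty\}$), with constant term $1$, that satisfies \eqref{eq:G} and \eqref{eq:rec} for all such $r$ and has the prescribed part of degree one. It has the following properties.
\begin{enumerate}
\item[(a)] The coefficients of degree $n$ lie in $q^{n/2}\bbQ(q,t,u)$.
\item[(b)] For $r\geq0$ and $r=\infty$, they are elements of $\bbQ[q^{\pm1/2},t,u]$ divided by products of factors $\psi_d(1-q\varphi_0(N))$ with $|N|\geq2$ and $\psi_d(1-q\varphi_1(N)^p)$ with $|N|\geq1$. They specialize to the integrals $B^\kappa_r(R)$.
\item[(c)] As functions of the integer $r/p^\kappa$, they have the form described in Theorem \ref{thm:main}(2), up to the factor $q^{n/2}$.
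\end{enumerate}
\end{prop}
\begin{proof}
We induct on $n$, treating state $0$ before state $1$ in each degree. Let a subscript $N$ denote the part of multidegree $N$, with $|N|=n$.

Every slope in $(0,1)$ has $a\geq2$. So the first equation of \eqref{eq:rec} expresses
\[
(1-q\varphi_0(N))\,B^0_{r,N}
\]
in terms of parts of lower degree. For $n=1$ the equation is $0=0$, and the solution is prescribed. For $n\geq2$ the factor is nonzero.

An integer slope in $(0,p)$ leads to state $0$. So the second equation expresses
\[
B^1_{r,N}-q\varphi_1(N)^pB^1_{r-p,N}
\]
in terms of parts of lower degree and parts of degree $n$ of the $B^0_{r'}$. Starting from $B^1_0=B^0_0$, we solve it upwards and downwards for all $r\in p\bbZ$. For $r=\infty$ we divide by $1-q\varphi_1(N)^p$. This proves existence and uniqueness.

The property in (a) is preserved by products, by $\psi_d$ and by the powers $[\lambda]$. Consider a term of $M^\kappa_r$ applied to such a series. It has a contribution of degree $a\ell_s$ from each slope $s=b/a$, where we count the input as slope $p^\kappa$. Since $s\cdot a\ell_s$ is an integer, and likewise in each colour, the exponents of $t$ and $u$ are integers. Modulo $2$,
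\[
\int|N|(|N|+1)+n-\sum_s\ell_s\equiv\sum_s\ell_s(ab+b+a-1)\equiv\sum_s\ell_s(a+1)(b+1)\equiv0 .
\]
So the exponent of $q$ lies in $n/2+\bbZ$. This proves (a).

For $r\geq0$ and $r=\infty$, the solution uses only budgets of the same kind, and only the two divisions above. The factors in (b) do not vanish when $q>1$ and $t_{ij},u_i\in(0,1]$. By Proposition \ref{prop:rec}, the same induction computes the integrals. This proves (b).

For (c), functions of the stated form are closed under sums, products, $\psi_d$, and affine substitutions of the argument with integer coefficients. The substitutions in \eqref{eq:G} are of this kind in the variables $r/p^\kappa$. Finally, if $x(j)-Mx(j-1)$ has the stated form for a monomial $M$, then so does $x(j)$.
\end{proof}

Let a bar denote the automorphism that inverts $q$, $t$ and $u$ and fixes the $X$'s. It commutes with $\psi_d$ and $V_a$, and $\overline{B^{[\lambda]}}=\overline B^{\,[\bar\lambda]}$. For an operator $M$, define $\overline M$ by $\overline M(\overline F)=\overline{M(F)}$. Then $\overline{\Phi_\kappa^s}=\Phi_\kappa^{-s}$.

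\begin{prop}\label{prop:recip}
For all $\kappa$ and $r$ we have $\overline{B^\kappa_{-r}}=(B^\kappa_r)^{[q]}$.
\end{prop}
\begin{proof}
Put $C^\kappa_r=(\overline{B^\kappa_{-r}})^{[1/q]}$. We prove $C^\kappa_r=B^\kappa_r$ by the induction used above, working modulo degree greater than $n$. In any range of degrees where $C^\kappa_r=B^\kappa_r$ is already known, we have
\begin{equation}\label{eq:letter}
\overline{(B^\kappa_{-r})^{[q-1]}}=\big((B^\kappa_r)^{[q]}\big)^{[1/q-1]}=\big((B^\kappa_r)^{[q-1]}\big)^{-1}.
\end{equation}

For $0<s<1$, the slopes $s$ and $1-s$ have the same denominator $a\geq2$. So \eqref{eq:letter} in degrees less than $n$ gives $\overline{G^0_{-r}(1-s)}=G^0_r(s)^{-1}$. The set of slopes in $M^0_r$ is symmetric under $s\mapsto1-s$. Hence $\overline{M^0_{-r}}$ is the product of the inverses of the factors of $M^0_r$, in reverse order. That is, $\overline{M^0_{-r}}=(M^0_r)^{-1}$. Applying the bar to the first equation of \eqref{eq:rec} at $-r$ gives
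\[
(C^0_r)^{[q]}=(M^0_r)^{-1}(C^0_r),\qquad\text{that is,}\qquad C^0_r=M^0_r\big((C^0_r)^{[q]}\big).
\]
The part of degree one of $C^0_r$ is $q^{-1}q^{1/2}\sum_iX_{i,1,1}$, as prescribed. So $C^0_r=B^0_r$ in degree $n$.

For $0<s<p$, the slope $p-s=(pa-b)/a$ has $\chi(pa-b)=\chi(b)$. The budget occurring in $G^1_{p-r}(p-s)$ is
\[
(p-r)a-(pa-b)=-(ra-b).
\]
So $\overline{G^1_{p-r}(p-s)}=G^1_r(s)^{-1}$. This uses \eqref{eq:letter} in degree $n$ only for state $0$. As before, $\overline{M^1_{p-r}}=(M^1_r)^{-1}$. Applying the bar to the second equation of \eqref{eq:rec} at $p-r$ gives $C^1_r=M^1_r((C^1_{r-p})^{[q]})$. Also $C^1_0=C^0_0=B^0_0$. So $C^1_r=B^1_r$ in degree $n$, for finite $r$ and for $r=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
\rho_e=\frac{q^{n/2}\,[\sigma](B^0_e)^{[q+1]}}{1+q+\dots+q^n},\qquad
\alpha_e=q^{-n/2}[\sigma](B^0_e)^{[q]},\qquad \beta_e=q^{n/2}[\sigma]B^0_e .
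\]
These lie in $\bbQ(q,t,u)$ by Proposition \ref{prop:formal}(a). Part (1) follows from Propositions \ref{prop:euler} and \ref{prop:formal}(b), and part (2) from Proposition \ref{prop:formal}(c). Since $B^1_0=B^0_0$, the recurrence for $B^0_0$ involves neither $p$ nor $u$. With the last sentence of Proposition \ref{prop:euler}, this gives (3).

By Proposition \ref{prop:recip},
\[
\overline{(B^0_{-e})^{[q+1]}}=(B^0_e)^{[q+1]},\qquad \overline{(B^0_{-e})^{[q]}}=B^0_e .
\]
The factor $q^{n/2}/(1+q+\dots+q^n)$ is fixed by the bar. This proves (4).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
Suppose that $p^2\mid e_i$ and $\omega_i=e\,e_i$ for some $i$. In \eqref{eq:ore}, only the term $v_L(\epsilon)$ can be divisible by $\epsilon$, and here it exceeds $e\,e_i$. So the density is $0$.

In all other cases, $\sw(L_i)=\omega_i$ is equivalent to $\sw^\flat(L_i)=\omega_i$. The density is then a combinatorial constant times the coefficient of $\prod u_i^{f_i\omega_i}$ in $\rho_e(q,1,u)$. By Proposition \ref{prop:formal}(b), this coefficient is a rational function of $q$. The same argument applies to $\alpha_e$ and $\beta_e$.
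\end{proof}

\section{Proof of Lemmas \ref{lem:uniform} and \ref{lem:toric}}\label{sec:measure}

\begin{proof}[Proof of Lemma \ref{lem:uniform}]
Put $g_1=g+h$ and $J_N=(g_1,z^N)$. The ideal $J_1=(g,z)$ is fixed, and $(g_1)=\bigcap_NJ_N$. Call $(g_2,z^{N+1})$ a \emph{successor} of $J_N$ if $(g_2,z^N)=J_N$.

Two generators of a principal ideal of $S/z^N$ differ by a unit. So every successor has the form $(g_1+z^Nc,z^{N+1})$. Suppose $c$ and $c'$ give the same successor. The unit relating the two generators is $1$ modulo $z^N$, because $g_1$ is not a zero divisor modulo $z^N$. It follows that $c\equiv c'$ modulo $(g,z)$, and the converse is clear. So the successors are in bijection with the finite group $S/(g,z)$.

Add to $h$ an independent Haar-random element of $A_N$. This does not change the law of $h$, and it does not change $J_N$. By hypothesis, it makes $J_{N+1}$ uniform among the successors of $J_N$. Hence $(J_N)$ is the path obtained by choosing a uniform successor at each step. Its law depends only on $(g,z)$, and not on $A$. Taking $A=zS$ identifies this law with the product of the conditioned measures $\nu$.
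\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:toric}]
First blow up only the maximal ideal $\fkm$ of $R$, with exceptional curve $E$. If $D$ and $D'$ have multiplicities $\mu$ and $\mu'$, then Noether's classical formulas give
\[
D\cdot D'=\mu\mu'+\sum_{\xi\in E}\deg\xi\,(D_\xi\cdot D'_\xi),\qquad
\delta(D)=\binom\mu2+\sum_{\xi\in E}\deg\xi\,\delta(D_\xi).
\]
We claim that, on divisors of multiplicity $\mu$, the image of $\nu$ is $Q^{-\mu(\mu+1)/2}\prod_\xi\nu_\xi$.

Fix the initial form of an equation of $D$ up to a scalar. This amounts to fixing an effective divisor $Z$ of degree $\mu$ on $E$. The corresponding set has $\nu$-mass $Q^{1-(\mu+1)(\mu+2)/2}=Q^{-\mu(\mu+1)/2-\mu}$. The families $(D_\xi)$ that cut out $Z$ on $E$ have mass $Q^{-\mu}$ for $\prod\nu_\xi$. It remains to compare the conditional laws. Apply Lemma \ref{lem:uniform} to $A=\fkm^{\mu+1}$, mapped to each $R_\xi$ by dividing by the $\mu$-th power of a local equation of $E$. Its hypothesis holds because
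\[
\fkm^{\mu+N}/\fkm^{\mu+N+1}=H^0(E,\cO(\mu+N))
\]
surjects onto the sections over $Z$. This proves the claim.

Now repeat this at the corners. Once the degree of $D$ in each slope is fixed, finitely many blow-ups suffice, and the multiplicities at the corners are determined. Consider a branch of slope $b/a$ and degree $a\ell$. It has multiplicity $\ell\min(a,b)$. The blow-up replaces $(a,b)$ by $(a,b-a)$ or $(a-b,b)$, unless $a=b=1$, in which case the branch leaves the corners. Take a second branch, with data $(a_1,b_1,\ell_1)$ and multiplicities $\mu_1$. Induction along the Euclidean algorithm gives
\[
\sum_{\text{corners}}\mu=\ell(a+b-1),\qquad \sum_{\text{corners}}\mu\mu_1=\ell\ell_1\min(ab_1,a_1b).
\]
Sum these over branches. With $\mu_i$ now denoting the multiplicities of $D_i$, we get, for all $i$ and $j$,
\[
\sum\mu_i\mu_j=\int N_iN_j,\qquad \sum\mu_i=\int N_i+n(D_i)-\sum_\xi\deg\xi\cdot n(D_{i,\xi}).
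\]
Substituting into the three formulas for one blow-up proves the lemma.
\end{proof}

\section{The discriminant in characteristic $p$}

\begin{proof}[Proof of Corollary \ref{cor:igusa}]
The integral $Z_n(s)$ is the sum of $\alpha_\infty$ over all types of degree $n$, with every variable equal to $t=q^{-s}$. So it is rational and depends only on $n$ and $p$.

State $0$ passes to state $1$ only through $V_a$ with $p\mid a$. So state $1$ enters only in degrees at most $n/p$. By Proposition \ref{prop:formal}(b) and its proof, every pole in $t$ has absolute value $q^\gamma$, where
\[
\gamma=\frac12+\frac1N\quad(2\le N\le n)\qquad\text{or}\qquad \gamma=\frac12+\frac1{2N}-\frac1{pN^2}\quad(1\le N\le n/p).
\]
If $(p-2)N\geq2$, the second expression is at least $\frac12+\frac1{pN}\geq\frac12+\frac1n$. For $p=2$ its least value is $\frac12$, and for $(p,N)=(3,1)$ it equals $\frac23$. So the least $\gamma$ is $c$. The power series in $t$, and hence the integral, converges for $s>-c$.

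For divergence, the totally split polynomials contribute $J/n!$, where
\[
J=\int_{\cO^n}\prod_{i<j}|x_i-x_j|^{1+2s}\,dx .
\]
The tuples whose entries are all congruent modulo $\pi$ contribute $q^{1-n-(1+2s)n(n-1)/2}J$, and the other tuples contribute a positive amount. So $J=\infty$ for $s\le-\frac12-\frac1n$.

Now let $p\le n$. By \eqref{eq:ore}, for $p\nmid\omega$ an Eisenstein polynomial of degree $p$ has $\sw=\omega$ with probability $(q-1)q^{-\omega+\lfloor\omega/p\rfloor}$. In that case $v(\Delta)=p-1+\omega$. So the integral over these polynomials diverges for $s\le-(1-1/p)$. Multiply them by the lifts of a fixed separable polynomial of degree $n-p$ over $k$ that is prime to $x$. By Hensel's lemma this preserves the measure, and it preserves $|\Delta|$. So $Z_n(s)$ diverges in the same range. One of the two ranges is $s\le-c$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

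All rational functions and implied constants below depend only on $e$.

Let $L/K$ be totally ramified. The map sending a generator $\eta\in\fkm_L$ to its minimal polynomial is $|\Aut(L/K)|$-to-one. Its Jacobian has absolute value $|\disc L|\,q^{-I}$, where $I$ is the length of $\cO_L/\cO[\eta]$ (see \cite{Ser}, \cite{Car}). The Jacobian of multiplication of monic polynomials is the resultant.

Let $L_1,L_2$ be generated by independent random Eisenstein polynomials of degrees $8$ and $32$, conditioned on $\sw(L_1)=9$ and $\sw(L_2)=160e$. Choose $\eta_i\in\fkm_{L_i}$ uniformly and independently. Let $P_i$ be their minimal polynomials, let $I_i$ be the lengths above, and put $J=v(\Res(P_1,P_2))$. The two factors of a polynomial of type $(1^8\,1^{32})$ reduce either to the same point of $\bbP^1(k)$ or to two different points. By the Jacobian formulas, the density in the theorem is
\begin{equation}\label{eq:counter}
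C(q)\Big(\bbE\big[q^{-I_1-I_2-J}\big]+q\,\bbE\big[q^{-I_1}\big]\,\bbE\big[q^{-I_2}\big]\Big).
\end{equation}
Here $C(q)$ is $(q+1)/(1+q+\dots+q^{40})$ times the probabilities of the two conditions on $\sw$. By \eqref{eq:ore}, $C(q)$ is a nonzero rational function. Also $\bbE[q^{-I_1}]$ is rational, by Corollary \ref{cor:density} for $\beta$ and the type $(1^8)$. We compute the other two expectations.

\subsection*{The factor of degree 32}
By \eqref{eq:ore}, the condition $\sw(L_2)=160e$ forces the middle coefficients of the Eisenstein polynomial to be divisible by $2$. Let $T$ be its constant term and $Y$ a root. Then $\cO/2=k[[T]]/(T^e)$ and $\cO_{L_2}/2=k[[Y]]/(Y^{32e})$, with $T=Y^{32}$. Write $\eta_2=\sum_{j\geq1}[b_j^{1/32}]Y^j$, so that the $b_j\in k$ are independent and uniform. Put $A(Y)=\sum b_j^{1/32}Y^j$ and $F(T)=\sum b_jT^j$. Then
\[
P_2\equiv x^{32}-F(T)\pmod 2 .
\]
Let $j_1$ be the least odd $j$ with $b_j\ne0$. Apply Dedekind's conductor formula to the order $k[[A]][T]$ in $k[[Y]]$. Its conductor has exponent $v_Y(F'(T))-v_Y(A'(Y))=31(j_1-1)$, which is twice its colength. The number $I_2$ is the valuation of a determinant that we may compute modulo $2$. So
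\[
\min(I_2,e)=\min\big(31(j_1-1)/2,\ e\big).
\]
In particular, $\bbE[q^{-I_2}]$ is a rational function plus $O(q^{-164})$. The second term inside the parentheses of \eqref{eq:counter} is therefore a rational function plus $O(q^{-163})$. Moreover, $J=v_{L_1}(\eta_1^{32}-F(T))$ whenever either side is less than $8e$, where we lift the $b_j$ to $\cO$.

\subsection*{When $\eta_1$ is not a uniformizer}
This is the case $I_1>0$, and $v_{L_1}(\eta_1^{32})\geq64$. Let $j_0$ be the least $j$ with $b_j\neq0$. If $j_0\le7$, then $J=8j_0$. If $j_0\geq8$, then $I_2+J\geq124+64$. So this case contributes
\[
\big(\bbE[q^{-I_1}]-(1-q^{-1})\big)\,\bbE\big[q^{-I_2-8j_0};\,j_0\le7\big]+O(q^{-188})
\]
to $\bbE[q^{-I_1-I_2-J}]$. This is a rational function plus $O(q^{-164})$.

\subsection*{When $\eta_1$ is a uniformizer}
This case has probability $1-q^{-1}$. Now $P_1$ is a random Eisenstein polynomial, conditioned on $\sw=9$. Write $x$ for $\eta_1$.

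Apply Lemma \ref{lem:uniform} to the ring $\cO[[x]]$, first with $z=\pi$ and then with $z=x$. The first application says that Eisenstein polynomials are distributed according to $\nu$. The proof of the lemma, in the second application, says that under $\nu$ the digits in the expansion $T=\sum[c_j]x^j$ are independent and uniform. For us they are conditioned on $c_1=\dots=c_7=0\ne c_8$. So, modulo $2$,
\[
T=c_8S,\qquad S=x^8\Big(1+\sum_{j\geq1}a_jx^j\Big).
\]
By Lemma \ref{lem:dlog}, the condition $\sw=9$ says that $a_1=a_3=a_5=a_7=0\ne a_9$. The other $a_j$ remain independent and uniform. Replace $b_j$ by $b_jc_8^j$, which changes neither the joint law nor $j_1$. Then $J$ is the order in $x$ of $x^{32}+\sum b_jS^j$, as long as this order is less than $8e$.

If $(b_1,b_2,b_3,b_4)\neq(0,0,0,1)$, then $J=8j$, where $j$ is the first index at which these differ. Assume they agree. Then
\[
x^{32}+\sum b_jS^j=(a_2^4+b_5)x^{40}+a_2b_5x^{42}+O(x^{43}).
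\]
So $J=40$ unless $b_5=a_2^4$, and in that case $J=42$ unless $a_2=b_5=0$. Assume $a_2=b_5=0$. Then
\begin{align*}
S^4&=x^{32}+a_4^4x^{48}+a_6^4x^{56}+O(x^{64}),\\
S^6&=x^{48}+a_4^2x^{56}+a_6^2x^{60}+O(x^{64}),\\
S^7&=x^{56}+a_4x^{60}+O(x^{62}).
\end{align*}
So $J=48$ unless $b_6=a_4^4$, and in that case $J=56$ unless $b_7=a_6^4+a_4^6$.

Condition on all the $b_j$ with $j$ odd. Each of the outcomes $J\in\{8,16,24,32,40,42,48,56\}$ then has a probability that is a polynomial in $q^{-1}$ and depends only on which of these $b_j$ vanish. So together these outcomes contribute a rational function plus $O(q^{-164})$.

The remaining event has conditional probability $q^{-8}$, and on it $(a_4,a_6)$ is uniform in $k^2$. There $j_1\geq7$, so $I_2\geq93$, and
\[
x^{32}+\sum b_jS^j=a_4(a_6^4+a_4^3a_6^2+a_4^6)\,x^{60}+O(x^{61}).
\]
Thus $I_2+J\geq153$. Equality holds exactly when both $b_7$ and the coefficient of $x^{60}$ are nonzero. For $a_4\ne0$ put $\lambda=a_6^2/a_4^3$, which is uniform in $k$. These two quantities are then $a_4^6(\lambda+1)^2$ and $a_4^7(\lambda^2+\lambda+1)$. So equality holds exactly when $a_4\neq0$ and $\lambda^3\ne1$.

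Put $\gamma=\gcd(3,q-1)$. Within the remaining event, equality has probability $(1-q^{-1})(1-\gamma q^{-1})$. Its complement has probability $O(q^{-1})$, and there $I_2+J\geq154$. So the remaining event contributes
\[
(1-q^{-1})^2(1-\gamma q^{-1})\,q^{-161}+O(q^{-163})=q^{-161}-(2+\gamma)q^{-162}+O(q^{-163}).
\]

\subsection*{Conclusion}
Adding the contributions, the density is
\[
C(q)\big(C_1(q)-\gamma q^{-162}+O(q^{-163})\big)
\]
for some rational function $C_1$. If the density were rational in $q$, then some rational function would equal $\gamma+O(q^{-1})$ at all large powers of $2$. This is impossible, because $\gamma$ is $1$ for odd $f$ and $3$ for even $f$. \qed

\section{Future work}

Theorem \ref{thm:counter} shows that Corollary \ref{cor:density} needs a hypothesis in characteristic zero. It does not show that ours is the weakest possible. We have not determined the largest power of $p$ that may divide the $e_i$ if all discriminants are to have rational densities. The example shows that for $p=2$ it is at most $16$.

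The example also prescribes the discriminants of the fields $L_i$. When $K$ has characteristic zero and some $e_i$ is divisible by $p^2$, we do not know whether the distribution of $v(\Delta_P)$ alone, within a splitting type, is always rational in $q$.

\end{document}
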